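\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathrm D}
\newcommand{\U}{\mathbf U}
\newcommand{\q}{\mathbf q}
\newcommand{\n}{\mathbf n}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sy}{\mathsf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Viscous arrest of a fast thin film determines the nonlinear
initial condition for the lubrication model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the initial thickness for the lubrication model of a fluid
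film that starts in rapid motion. The film has aspect ratio~$\eps$, and
its laterally analytic initial velocity may be as large as a constant
times~$1/\eps$ in viscous units. Inertia then changes the thickness by an
amount that does not vanish with~$\eps$. From the Navier--Stokes
equations, in two and three dimensions, we prove that the transient ends
within~$O(\eps^2)$ of the rest state of a pressureless boundary layer
problem. This state is a \emph{convergent} power series in the initial
velocity. Its linear term is the initial condition found formally by
Roberts, and we give its quadratic term explicitly. In two dimensions,
together with a theorem of Yu for velocities of order~$\eps$, the result
shows that the model started from this state forecasts the film to
error~$O(\eps^2)$ for all time after the transient.
\end{abstract}

\tableofcontents

\section{Introduction}

Coating and spraying often set a liquid layer moving much faster than
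surface tension could drive it. Viscosity soon stops that motion, and the
layer then levels slowly. The levelling is described by the lubrication
model~\cite{Oron}
\begin{equation}
  h_t=-\tfrac13W\eps^4\,\nabla\cdot(h^3\nabla\nabla^2h)\,.
  \label{lub}
\end{equation}
Here lengths are scaled by a typical thickness and time by the viscous
time across it, $W$~is a fixed nondimensional surface tension, and
$\nabla$~is the gradient in the slow lateral variable
$X=\eps x\in\TT^d=(\mathbb R/2\pi\mathbb Z)^d$, with $d=1$ or~$2$.

From what thickness should the model start? Let the fluid initially have
\begin{equation}
  \text{thickness }\eta_0(X)\,,\qquad
  \text{lateral velocity }\frac a\eps\,u_0\big(X,y/\eta_0(X)\big)\,,
  \label{data}
\end{equation}
with the normal velocity that continuity requires. The amplitude~$a$ is
the Reynolds number of the initial flow times the aspect ratio. By a formal
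normal form transformation, Roberts~\cite{Roberts} obtained
$h(X,0)\approx\eta_0+a\Pi_1$, where
\begin{equation}
  \Pi_1=-\nabla\cdot\Big[\eta_0^3\int_0^1(\zeta-\tfrac12\zeta^2)\,
  u_0\,d\zeta\Big]\,.
  \label{P1}
\end{equation}
He also found corrections of size~$a\eps^2$, again linear in the velocity.
We prove that the correct initial condition is
\begin{equation}
  h(X,0)=\Pi^0(a)=\eta_0+a\Pi_1+a^2\Pi_2+a^3\Pi_3+\cdots\,,
  \label{series}
\end{equation}
where $\Pi^0(a)$ is the thickness at which the boundary layer flow
\begin{equation}
\begin{gathered}
  u_t+u\cdot\nabla u+vu_y=u_{yy}\,,\quad \nabla\cdot u+v_y=0\,,\quad
  \eta_t+\nabla\cdot\int_0^\eta u\,dy=0\,,\\
  u=v=0\text{ on }y=0\,,\qquad u_y=0\text{ on }y=\eta\,,
\end{gathered}
\label{hyd}
\end{equation}
comes to rest from the initial state $(\eta_0,au_0)$.

Throughout, $\eta_0$ is positive and real analytic, the map
$X\mapsto u_0(X,\cdot)$ is real analytic into $H^2(0,1)^d$, and
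$u_0(X,0)=0$. The film need not be nearly flat, and the data need not
satisfy the surface stress conditions. Section~\ref{Sscale} states the
Navier--Stokes problem and the sense in which we solve it.

\begin{theorem}\label{T1}
Let $d=1$ or~$2$, and let $\|\cdot\|$ be any $C^k(\TT^d)$ norm. There are
positive $b,\gamma,\eps_0,C$ such that the following hold for $|a|\le b$
and $0<\eps\le\eps_0$.
\begin{enumerate}
\item Problem~\eqref{hyd}, and the Navier--Stokes problem without surface
tension, have solutions for all time. Their thicknesses tend exponentially
to limits $\Pi^0(a)$ and~$\Pi^\eps(a)$. Both limits are power series
in~$a$ that converge for $|a|<b$, and
\begin{equation}
  \|\Pi^\eps(a)-\Pi^0(a)\|\le C|a|\eps^2\,.
  \label{E1}
\end{equation}
\item The Navier--Stokes problem with surface tension has a solution for
$0\le t\le b/\eps$, with
\begin{equation}
  \|\eta(t)-\Pi^\eps(a)\|\le C\big(|a|e^{-\gamma t}+\eps^4(1+t)\big)\,.
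  \label{E2}
\end{equation}
\item In the series~\eqref{series}, $\Pi_1$ is~\eqref{P1} and $\Pi_2$ is
given by~\eqref{P2} below.
\end{enumerate}
\end{theorem}

To continue to the slow times $t\sim\eps^{-4}$ and beyond, we need a film
that does not later touch the substrate. For $d=1$ we use the criterion of
Yu~\cite{Yu}. Write $\langle\cdot\rangle$ for the lateral mean. For a
positive~$h$ put $\bar h=\langle h\rangle$ and
$E=\langle h_X^2\rangle/\bar h^2$, and call~$h$ \emph{admissible} if
\begin{equation}
  E<3/\pi^2\quad\text{or}\quad
  E\Big(\tfrac1{12}\big\langle(h/\bar h)^{-3/2}\big\rangle^2
  +\tfrac{45}{16}\Big)<\big(\tfrac{31}{22}\big)^2\,.
  \label{adm}
\end{equation}

\begin{theorem}\label{T2}
Let $d=1$, $W>0$ and $\eta_0$ be admissible. After $b$ and~$\eps_0$ are
reduced, the solution in Theorem~\ref{T1}(2) continues for all time, and
the solution~$h$ of~\eqref{lub} with $h(0)=\Pi^0(a)$ satisfies
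\[
  \|\eta(t)-h(t)\|_{H^1(\TT)}\le C\big(|a|e^{-\gamma t}+\eps^2\big)
  \quad\text{for all }t\ge0\,.
\]
\end{theorem}

For example, take a flat film, $\eta_0=1$, carrying the gravest shear mode
$u_0=f(X)\sin\frac12\pi\zeta$. When $f=-\sin X$, two streams meet at
$X=0$, and
\begin{equation}
  \Pi^0=1+\frac{8a}{\pi^3}\cos X
  +\frac{2(\pi^2+12)}{3\pi^4}\,a^2\cos2X+O(a^3)\,.
  \label{ex1}
\end{equation}
Inertia sharpens the hump and flattens the trough. Fix a small $a\ne0$ and
let $\eps\to0$. At time $t=\eps^{-1/2}$ the fluid thickness tends
to~$\Pi^0$, while the model has not yet moved. So a forecast started
from~$\eta_0$, or from $\eta_0+a\Pi_1$, does not converge to the flow.
Alternatively, let $d=2$ and stir the film with $\nabla\cdot f=0$. Then
$\Pi_1=0$ and the linear formula leaves the film flat, whereas
\begin{equation}
  \Pi^0=1-\frac{2(\pi^2+3)}{3\pi^4}\,a^2\det\nabla f+O(a^3)\,.
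  \label{ex2}
\end{equation}
Each vortex core leaves a dimple.

Cox and Roberts~\cite{Cox} explained how normal forms supply initial
conditions for models. Suslov and Roberts~\cite{Suslov} first found the
parabolic weight in~\eqref{P1}, by linearising about the slow flow. These
film calculations~\cite{Suslov,Roberts} are formal. On the rigorous side,
G\"unther and Prokert~\cite{GP} justified the lubrication model for Stokes
flow, where the velocity is not part of the initial data. Ueno and
Iguchi~\cite{Ueno} treated small, prepared perturbations of a falling film.
The closest rigorous result is that of Yu~\cite{Yu}. For $d=1$ it gives
error~$O(\eps^2)$ for all time from $h(0)=\eta_0$, provided the initial
velocity is at most a small multiple of~$\eps$. That means
$|a|\lesssim\eps^2$, so the change of thickness in the transient is no
larger than the error. Our theorems admit velocities larger by a factor of
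order~$\eps^{-2}$, up to the scale at which this change is a leading order
effect. The price is lateral analyticity, where Yu needs only Sobolev
regularity. Theorem~\ref{T1} is independent of Yu's work, and
Theorem~\ref{T2} uses it once the transient is over.

Section~\ref{Stoy} uses a solvable model to show why analytic data are
natural. Section~\ref{Sflow} constructs the flow uniformly in~$\eps$. As in
the work of Paicu, Zhang and Zhang~\cite{PZZ} on a strip with rigid walls,
viscous decay keeps the total loss of analyticity finite. To handle the
free surface we use the semi-Lagrangian coordinates known from inviscid
long wave theory~\cite{Zakharov,DiMartino}. Section~\ref{Sic} then proves
the two theorems.

\section{A drag model introduces the projection}
\label{Stoy}

This section is only motivation. Replace the viscous term of~\eqref{hyd} by
a linear drag, and ignore the dependence on~$y$:
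\[
  u_t+uu_X=-u\,,\qquad \eta_t+(\eta u)_X=0\,,\qquad
  (\eta,u)|_{t=0}=(\eta_0,au_0)\,.
\]
The particle starting at~$X$ stops at $X+au_0(X)$. Provided $1+au_0'>0$,
the final thickness~$\Pi$ therefore satisfies
$\int\Pi\phi\,dX=\int\eta_0\,\phi(X+au_0)\,dX$ for every trigonometric
polynomial~$\phi$. Expanding~$\phi$ gives Lagrange's series
\[
  \Pi=\sum_{n\ge0}\frac{(-a)^n}{n!}\,\partial_X^n(\eta_0u_0^n)\,.
\]
The term $n=1$ is the analogue of~\eqref{P1}, but for fixed~$a$ every term
contributes. The $n$th term has $n$~lateral derivatives, offset by a
factor~$1/n!$ from $n$~integrations in time. For analytic data the series
thus converges when $|a|$ is below a fixed bound. Some bound is needed,
since particles collide when $|a|$ is large.

We now arrange the fluid equations so that, in the same way, each lost
lateral derivative comes with one time integral of a decaying quantity.

\section{The fluid film equations through the transient}
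\label{Sflow}

\subsection{Scale the fluid equations}
\label{Sscale}

For a fluid of density~$\rho_f$, viscosity~$\mu$, surface
tension~$\sigma_f$ and typical thickness~$H$, take the reference velocity
$\mu/(\rho_fH)$, so that $W=\rho_f\sigma_fH/\mu^2$. Let
$\grad=(\eps\nabla,\partial_y)$, let $e$ be the symmetric part of~$\grad$,
and let $\n=(-\eps\nabla\eta,1)$. The velocity~$\q$ and pressure~$p$ satisfy
\begin{equation}
\begin{gathered}
  \q_t+\q\cdot\grad\q=-\grad p+\grad^2\q\,,\quad \grad\cdot\,\q=0
  \quad\text{for }0<y<\eta\,,\\
  \q=0\text{ on }y=0\,,\qquad
  (2e(\q)-pI)\n=W\kappa\n\,,\quad\eta_t=\q\cdot\n\text{ on }y=\eta\,.
\end{gathered}
\label{NS}
\end{equation}
The curvature is $\kappa=\eps\nabla\cdot S(\eps\nabla\eta)$, where
$S(\sigma)=\sigma/\sqrt{1+\sigma\cdot\sigma}$.

Put $\U=(u,w)=\eps\q$. We impose momentum and surface stress in the usual
weak form
\begin{equation}
  \iiint\big[2e(\U):e(\bphi)
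  -\U\cdot(\bphi_t+\eps^{-1}\U\cdot\grad\bphi)\big]\,dy\,dX\,dt
  =\eps W\iint_{y=\eta}\kappa\,\bphi\cdot\n\,dX\,dt\,.
  \label{weak}
\end{equation}
Here $\bphi$ is any solenoidal field that is $H^1$ in space and time, and
vanishes on the substrate and at the ends of the time interval. The
remaining conditions hold almost everywhere, and $\U$ is continuous in time
into~$L^2$.

\subsection{Material surfaces remove the normal advection}

Map $\TT^d\times(0,1)$ onto the fluid by $y=Y(X,\zeta,t)$, where
$Y=\zeta\eta_0$ initially and each surface of constant~$\zeta$ moves with
the fluid. From now on $\nabla$ and~$\partial_t$ are taken at
fixed~$\zeta$. Define
\[
  \D=(\eps\nabla,\partial_\zeta)\,,\qquad g=(\sigma,J)=\D Y\,,\qquad
  z=(z',z_\perp)=(Ju,\;w-\sigma\cdot u)\,.
\]
Then
\[
  \U=Bz\,,\quad
  B=\frac1J\begin{pmatrix}I&0\\ \sigma^T&J\end{pmatrix},\qquad
  \grad=\Big(\eps\nabla-\frac\sigma J\partial_\zeta,\;
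  \frac1J\partial_\zeta\Big)\,,\qquad J\grad\cdot\,\U=\D\cdot z\,.
\]
So $z$ lies in the fixed space
\[
  \cV=\{\varphi:\ \varphi,\D\varphi\in L^2,\ \D\cdot\varphi=0,\
  \varphi|_{\zeta=0}=0\}\,,
\]
in which $\varphi_\perp=-\eps\nabla\cdot\int_0^\zeta\varphi'$. The surfaces
are material when $\eps Y_t=z_\perp$, that is, when
$Y_t=-\nabla\cdot\int_0^\zeta z'$. Hence
\begin{equation}
  g_t=Lz:=(\nabla z_\perp,\,-\nabla\cdot z')\,,
  \label{kin}
\end{equation}
and the material derivative is simply $\partial_t+u\cdot\nabla$. The
initial values are $g_0=\D(\zeta\eta_0)$ and~$az_0$, where $z_0\in\cV$ has
$z_0'=\eta_0u_0$.

Take $\bphi=B\varphi$ in~\eqref{weak}, and write $(\cdot,\cdot)$ for the
bilinear $L^2$~pairing on $\TT^d\times(0,1)$. Since $(JB^T)_t\U=wg_t$, we
obtain
\begin{equation}
  \frac d{dt}(Mz,\varphi)+(N,\varphi)+(\Sigma z,\D\varphi)
  =(F_c,\D\varphi)\quad\text{for all }\varphi\in\cV\,.
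  \label{mom}
\end{equation}
The terms are as follows.
\begin{itemize}
\item Inertia gives $M=JB^TB$ and $N=JB^T(u\cdot\nabla)\U-wLz$.

\item Viscosity gives
$(\Sigma z,\D\varphi)=(2Je(Bz),\grad(B\varphi))$. Its integrand is a sum of
terms $c\,\D(Bz)\,\D\varphi$ and $c\,\D(Bz)\,(\D B)\,\varphi$, with $c$
polynomial in $g$ and~$1/J$. We put terms of the second kind into the
matrix~$\Sigma z$ by the identity
\[
  (f,\varphi)=\Big(\int_\zeta^1f,\ \varphi_\zeta\Big)
  =:(f^\flat,\D\varphi)\,.
\]

\item Surface tension gives $\eps W\int\kappa\varphi_\perp|_{\zeta=1}\,dX$.
With $S=S(\sigma)$ this equals
\begin{equation}
  (F_c,\D\varphi):=\eps W\big[(\eps\nabla\cdot S,\partial_\zeta\varphi_\perp)
  -(S_\zeta,\eps\nabla\varphi_\perp)\big]\,.
  \label{cap1}
\end{equation}
Because $\varphi\in\cV$, it also equals $(f_c,\varphi)$ for
\begin{equation}
  f_c=\big(\eps^3W\,\nabla\nabla\cdot S(\eps\nabla\eta),\,0\big)\,.
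  \label{cap2}
\end{equation}
\end{itemize}
The form~\eqref{cap1} is of size~$\eps$ and involves only~$\D g$, so we use
it to construct the flow. The form~\eqref{cap2} is of size~$\eps^4$ once
$\eta$ is known to be smooth.

The maps~$Y$ constructed below are bi-Lipschitz in space and time, and
$B^{\pm1}$ multiply~$H^1$ into itself. By density, \eqref{mom} extends to
time dependent~$\varphi$, and so is equivalent to~\eqref{weak}.

Equations \eqref{kin} and~\eqref{mom} also make sense at $\eps=0$. Then
$\sigma$, $z_\perp$ and~$F_c$ vanish, and the equations are the weak form of
\begin{equation}
  J_t+\nabla\cdot(Ju)=0\,,\quad
  u_t+u\cdot\nabla u=\frac1J\Big(\frac{u_\zeta}J\Big)_\zeta\,,\quad
  u|_{\zeta=0}=u_\zeta|_{\zeta=1}=0\,.
  \label{hyd2}
\end{equation}
This is~\eqref{hyd} in the new coordinates. The rest of this section covers
all $0\le\eps\le\eps_0$ at once.

\subsection{Choose norms that are uniform in the aspect ratio}

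For a \emph{level} $m\in\{0,\dots,6\}$ let
$\sH^m=H^m(\TT^d;L^2(0,1))$ and $\sV^m=\{f:f,\D f\in\sH^m\}$. The level
is~$6$ unless stated otherwise. Continue functions on $[0,T]$ to negative
times by their initial values. Define the local norms
\[
  [f]_\nu(t)=\|f(t)\|_{\sH^m}
  +\sup_{0<\tau\le1}\tau^{-\nu}\|f(t)-f(t-\tau)\|_{\sH^m}\,,
\]
\[
  [f]_\cF=[f]_{1/4}\,,\qquad[f]_\cG=[f]_{3/4}\,,\qquad
  [f]_\cA=[f]_\cG+[\D f]_\cF\,.
\]
Now $H^1(0,1)\subset L^\infty(0,1)$, and $H^6(\TT^d)$ multiplies
$H^m(\TT^d)$ into itself. Hence at each time, uniformly in~$\eps$,
\begin{equation}
  [f_1f_2]_\cA\le C[f_1]_\cA[f_2]_\cA\,,\quad
  [f_1f_2]_\cF\le C[f_1]_\cA[f_2]_\cF\,,\quad
  [(f_1f_2)^\flat]_\cF\le C[f_1]_\cF[f_2]_\cF\,.
  \label{prod}
\end{equation}
Here either factor is at level~$6$, and the other factor and the product
are at level~$m$.

By power series, $1/J$ and $S(\sigma)$ are bounded holomorphic functions of
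complex~$g$ in a small $\cA$-ball about any real translate of~$g_0$. On that
ball, \eqref{prod} gives
\begin{equation}
  [Mz]_\cA+[\Sigma z]_\cF\le C[z]_\cA\,,\qquad[F_c]_\cF\le C\eps W\,.
  \label{coef}
\end{equation}
The differences of these quantities for two fields $g_1,g_2$ obey the same
bounds with the extra factor $[g_1-g_2]_\cA$.

A \emph{weight} is a positive nonincreasing function~$\omega(t)$ for which
$e^{\gamma t}\omega$ is nondecreasing, where $\gamma$ is fixed in
Lemma~\ref{Llin}. Put
$\|f\|_{\cA,\omega}=\sup_{0\le t\le T}[f]_\cA(t)/\omega(t)$, and similarly
for $\cF$ and~$\cG$.

Lastly, $f$ has \emph{radius}~$\rho$ in one of these spaces if
$\xi\mapsto f(\cdot+\xi)$ extends to a bounded holomorphic map of
$\{\xi\in\mathbb C^d:|\operatorname{Im}\xi|<\rho\}$ into that space. Its
norm at radius~$\rho$ is the supremum over~$\xi$. By Cauchy's estimate, the
norm of $\partial_{X_j}f$ at radius~$\rho$ is at most $1/(r-\rho)$ times
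the norm of~$f$ at radius $r>\rho$.

\subsection{Viscosity controls the flow in a given geometry}

The next estimate is a form of H\"older maximal regularity for analytic
semigroups~\cite{Lunardi}. We prove it because we need uniformity in $\eps$
and~$T$.

\begin{lemma}\label{Llin}
There are $\gamma\in(0,\frac12]$ and $\delta,\eps_0,C>0$, depending only
on~$\eta_0$, with the following property. Let $g_*$ be a real translate
of~$g_0$, and let $\|g-g_*\|_{\cA,1}\le3\delta$ at level~$6$. Fix any
level~$m$ and weight~$\omega$. Prescribe $z(0)\in\cV\cap\sV^m$ and put
$K=F(0)-\Sigma(g(0))z(0)$. Then
\begin{equation}
  \frac d{dt}(M(g)z+G,\varphi)+(\Sigma(g)z,\D\varphi)
  =(F,\D\varphi)+(f,\varphi)\,,\quad\varphi\in\cV\,,
  \label{lin}
\end{equation}
has a unique $\cV$-valued solution in~$\cA$ whenever the right side below
is finite, and
\[
  \|z\|_{\cA,\omega}\le C\Big(\|G\|_{\cG,\omega}+\|F\|_{\cF,\omega}
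  +\sup_t\frac{\|f(t)\|_{\sH^m}}{\omega(t)}
  +\frac{\|K\|_{\sV^m}}{\omega(0)}\Big)\,.
\]
\end{lemma}

\begin{proof}
The function $P=\int_0^te^{s-t}f(s)\,ds$ is Lipschitz in time, with the
weight~$\omega$, and $f=P_t+P$. Replacing $G$ by $G-P$ and $F$ by
$F+P^\flat$, we may take $f=0$.

\emph{First let $g=g_*$ and $m=0$.} The form $(\Sigma z,\D\varphi)$ is
symmetric. It is also coercive on~$\cV$, uniformly in~$\eps$. For $\eps=0$
this is Poincar\'e's inequality. For $\eps>0$, cut the physical layer into
columns of width about one. Each column maps onto a box by a map whose
derivative is $I+O(\eps)$, and the dimensions of the boxes lie in a compact
range. Korn's inequality holds uniformly in these boxes for fields that
vanish on the base, and the $O(\eps)$ error is absorbed.

Let $\mathcal H$ be the $L^2$~closure of~$\cV$, with inner product
$(M\cdot,\cdot)$. The form defines a self-adjoint operator~$A$
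on~$\mathcal H$, and $\|A^{1/2}\varphi\|$ is uniformly equivalent to
$\|\varphi\|_{\sV^0}$. Choose $\gamma$ so that $A\ge4\gamma$. Then
$k_j(r)=A^je^{-rA}$ satisfies $\|k_j(r)\|\le Cr^{-j}e^{-2\gamma r}$. Define
$\hat G,\hat F\in\mathcal H$ by $(M\hat G,\varphi)=(G,\varphi)$ and
$(M\hat F,A^{1/2}\varphi)=(F,\D\varphi)$, and put
\[
  \cR_j\Phi(t)=\int_0^\infty k_j(r)\,[\Phi(t-r)-\Phi(t)]\,dr\,.
\]
The unique solution is $z=z_1+z_2+z_3$, where
\[
  z_1=\cR_1\hat G\,,\quad
  z_2=\int_0^\infty k_{1/2}(r)\hat F(t-r)\,dr\,,\quad
  z_3=e^{-tA}\big[z(0)-A^{-1/2}\hat F(0)\big]\,.
\]

Suppose $[\Phi]_\nu\le\omega$, so that
$\|\Phi(t-r)-\Phi(t)\|\le Cr^\nu e^{\gamma r}\omega(t)$. If
$j-1<\nu<j$ and $j\ge1$, then $\|\cR_j\Phi(t)\|\le C\omega(t)$. Moreover,
for $0<\tau\le1$,
\begin{align*}
  \cR_j\Phi(t)-\cR_j\Phi(t-\tau)
  ={}&\int_0^{2\tau}k_j(r)[\Phi(t-r)-\Phi(t)]\,dr\\
  &-\int_0^\tau k_j(r)[\Phi(t-\tau-r)-\Phi(t-\tau)]\,dr\\
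  &+\int_{2\tau}^\infty[k_j(r)-k_j(r-\tau)][\Phi(t-r)-\Phi(t)]\,dr\\
  &-k_{j-1}(\tau)[\Phi(t)-\Phi(t-\tau)]\,.
\end{align*}
As $k_j'=-k_{j+1}$, each line is at most $C\tau^{\nu+1-j}\omega(t)$. The
cases $(j,\nu)=(1,\frac34)$ and $(\frac32,\frac34)$ bound $[z_1]_\cG$ and
$[A^{1/2}z_1]_\cF$. The case $(1,\frac14)$ bounds the $\cF$-norm of
$A^{1/2}z_2=\hat F+\cR_1\hat F$. Also
\[
  z_2(t)-z_2(t-\tau)=\int_0^\infty
  [k_{1/2}(r)-\mathbf 1_{r>\tau}k_{1/2}(r-\tau)]
  [\hat F(t-r)-\hat F(t)]\,dr\,.
\]
Splitting at $r=2\tau$ bounds this by
$C\tau^{3/4}\omega(t)\|F\|_{\cF,\omega}$.

For $z_3$, integration by parts and the trace inequality give
$|(K,\D\varphi)|\le C\|K\|_{\sV^0}\|\varphi\|^{1/2}\|A^{1/2}\varphi\|^{1/2}$.
Since $(MA^j\partial_tz_3,\varphi)=(K,\D k_j(t)\varphi)$, we get
\[
  \|A^j\partial_tz_3\|\le Ct^{-j-1/4}e^{-2\gamma t}\|K\|_{\sV^0}\,,
  \qquad j=0,\tfrac12\,.
\]
Integration in time gives
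$[z_3]_\cA\le Ce^{-\gamma t}\|K\|_{\sV^0}$, and
$e^{-\gamma t}\le\omega(t)/\omega(0)$.

\emph{Next raise the level.} Let $\partial_\ell$ be a lateral difference
quotient and $z^\ell$ the corresponding translate of~$z$. Then
$\partial_\ell z$ solves the same problem with the data
\[
  \partial_\ell G+(\partial_\ell M)z^\ell\,,\qquad
  \partial_\ell F-(\partial_\ell\Sigma)z^\ell\,,\qquad\partial_\ell K\,.
\]
As $g_*$ is smooth, the estimate follows by induction on~$m$.

\emph{Lastly let $g$ be general.} Given $\check z$ with the prescribed
initial value, solve the problem for~$g_*$ with the data
$G+[M(g)-M(g_*)]\check z$ and $F-[\Sigma(g)-\Sigma(g_*)]\check z$. The
corresponding~$K$ is the one in the statement, whatever~$\check z$ is.
By~\eqref{coef} this map is a contraction for small~$\delta$, and its fixed
point obeys the estimate.
\end{proof}

\subsection{Iteration constructs the nonlinear flow}

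Put $G=\int_0^te^{s-t}N\,ds$, so that $N=G_t+G$. Then \eqref{mom} is the
linear problem~\eqref{lin} with $F=F_c(g)$, $f=-G$ and $z(0)=az_0$. Denote
its solution by $z=Z(\sy)$, where $\sy=(g-g_0,G)$ vanishes at $t=0$. The
fluid equations become
\begin{equation}
  \sy=\Psi\sy:=\Big(\int_0^tLZ(\sy)\,ds\,,\
  \int_0^te^{s-t}N\big(g,Z(\sy)\big)\,ds\Big)\,.
  \label{fix}
\end{equation}
This has the structure seen in Section~\ref{Stoy}: the map~$Z$ loses no
derivative, while $L$ and~$N$ lose one under a time integral. Let
$\|\sy\|_{t,\rho}$ be $\|g-g_0\|_{\cA,1}+\|G\|_{\cA,\omega}$, taken on
$[0,t]$ at radius~$\rho$. Put
\[
  \theta(t)=\int_0^t(1+s^{-3/4})\,\omega(s)\,ds\,.
\]

\begin{lemma}\label{Lck}
There are positive $\varrho,\theta_0,C$, independent of $\eps$, $a$, $T$
and~$\omega$, with the following property. Let $a\in\mathbb C$,
$|a|\le\omega(0)$ and $\theta(T)\le\theta_0$. If $W>0$, suppose also that
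$\eps\le2\omega(T)$.
\begin{enumerate}
\item The iterates $\Psi^k0$ converge at radius~$\varrho/4$ to a solution
of~\eqref{fix}. At that radius $\|\sy\|\le C\theta(T)\le\delta$ and
$\|z\|_{\cA,\omega}\le C$.
\item Let $(\tilde g,\tilde z)$, with $\tilde z\in\cA$ taking values
in~$\cV$, satisfy~\eqref{kin} and the initial conditions. Let it
satisfy~\eqref{mom} with a residual
$\frac d{dt}(G_r,\varphi)+(F_r,\D\varphi)$. Suppose that, at
radius~$\varrho/8$, the associated~$\tilde\sy$ has norm at most~$\delta$ and
\[
  \|G_r\|_{\cG,\omega}+\|F_r\|_{\cF,\omega}
  +\|F_r(0)\|_{\sV^6}/\omega(0)\le\cE\,.
\]
Then, at radius $\varrho/32$, $\|g-\tilde g\|_{\cA,1}\le C\theta(T)\cE$ and
$\|z-\tilde z\|_{\cA,\omega}\le C\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varrho$ so that the data have radius~$3\varrho$, and so that
$g_0(\cdot+\xi)$ is within~$\delta$ of $g_0(\cdot+\operatorname{Re}\xi)$
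for $|\operatorname{Im}\xi|<2\varrho$. Let $r\le2\varrho$ and
$\|\sy\|_{t,r}\le\delta$. Apply Lemma~\ref{Llin} to the problem translated
by~$\xi$; this is the parameter device of Angenent~\cite{Angenent}. The
contraction in that lemma shows that the solution is holomorphic in $\xi$
and~$a$. For real~$\xi$ it is the translate of~$Z(\sy)$, by uniqueness.

As $u_0$ is $H^2$ in~$\zeta$, we have
$\|K\|_{\sV^6}\le C(|a|+\eps W)\le C\omega(0)$. Thus, at radius~$r$,
\begin{equation}
  \|Z(\sy)\|_{\cA,\omega}\le C\,,\qquad
  \|Z(\sy_1)-Z(\sy_2)\|_{\cA,\omega}\le C\|\sy_1-\sy_2\|_{t,r}\,.
  \label{Z}
\end{equation}
The second bound is Lemma~\ref{Llin} and~\eqref{coef} applied to the
difference, for which $K=0$.

Let $I\Phi=\int_0^te^{-c(t-s)}\Phi(s)\,ds$ with $c=0$ or~$1$, and let
$\tau'=\min(\tau,t)$. Then
\[
  I\Phi(t)-I\Phi(t-\tau)
  =\int_{\tau'}^te^{-c(t-s)}[\Phi(s)-\Phi(s-\tau)]\,ds
  +\int_0^{\tau'}e^{-c(t-s)}\Phi(s)\,ds\,.
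\]
In the last integral $1\le\tau^\nu s^{-3/4}$ for $\nu=\frac14,\frac34$.
Hence
\begin{equation}
  [I\Phi]_\cA(t)\le C\int_0^te^{-c(t-s)}(1+s^{-3/4})\,[\Phi]_\cA(s)\,ds\,.
  \label{volt}
\end{equation}
By \eqref{prod}, \eqref{Z} and Cauchy's estimate, at radius $\rho<r$ we have
$[LZ]_\cA\le C\omega/(r-\rho)$ and $[N]_\cA\le C\omega^2/(r-\rho)$, with
matching bounds for differences. Also
$e^{s-t}\omega(s)\le\omega(t)$, and $Z$ at time~$s$ depends only on~$\sy$
up to time~$s$. So there is a constant~$C_1$ such that
$\|\Psi0\|_{T,\varrho}\le C_1\theta(T)$ and
\begin{equation}
  \|\Psi\sy_1-\Psi\sy_2\|_{t,\rho}\le C_1\int_0^t
  \frac{\|\sy_1-\sy_2\|_{s,r(s)}}{r(s)-\rho}\,d\theta(s)
  \label{CK}
\end{equation}
whenever $\rho<r(s)\le\varrho$ and $\|\sy_i\|_{s,r(s)}\le\delta$.

We now follow Nishida's proof of the abstract Cauchy--Kovalevskaya
theorem~\cite{Nishida}. Put $\lambda=16C_1$, and choose $\theta_0$ with
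$8C_1\theta_0\le\delta$ and $\lambda\theta_0\le\varrho/64$. Let
$\sy_k=\Psi^k0$ and
\[
  d_k(t,\rho)=\tfrac12\varrho(1+2^{-k})-\rho-\lambda\theta(t)\,,\qquad
  \Delta_k=\sup_{d_k>0}d_k\|\sy_{k+1}-\sy_k\|_{t,\rho}\,.
\]
We claim $\Delta_k\le4^{-k}\varrho C_1\theta(T)$. This is true for $k=0$;
suppose it true up to~$k$. Where $d_{k+1}>0$ we have
$d_j\ge2^{-j-2}\varrho$ for $j\le k$. There, both $\sy_k$ and~$\sy_{k+1}$
have norm at most
\[
  \sum_{j\le k}2^{j+2}\Delta_j/\varrho\le8C_1\theta(T)\le\delta\,.
\]
So \eqref{CK} applies with $r(s)=\rho+\frac12d_{k+1}(s,\rho)$, and gives
\[
  \|\sy_{k+2}-\sy_{k+1}\|_{t,\rho}
  \le4C_1\Delta_k\int_0^t\frac{d\theta(s)}{d_{k+1}(s,\rho)^2}
  \le\frac{\Delta_k}{4\,d_{k+1}(t,\rho)}\,.
\]
This proves the claim. The iterates converge on $[0,T]$ at every radius
below $\varrho/2-\varrho/64$, which proves part~1.

For part~2, Lemma~\ref{Llin} gives
$\|Z(\tilde\sy)-\tilde z\|_{\cA,\omega}\le C\cE$ at radius~$\varrho/8$. We
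may suppose $\cE\le1$, since otherwise the conclusions follow from
part~1, \eqref{kin} and~\eqref{volt}. Then \eqref{volt} gives
$\|\Psi\tilde\sy-\tilde\sy\|_{T,\varrho/16}\le C\theta(T)\cE$. Let
$d_*=\varrho/16-\rho-\lambda\theta(t)$ and
$\Delta=\sup_{d_*>0}d_*\|\sy-\tilde\sy\|_{t,\rho}$, which is finite. The
same use of~\eqref{CK} yields $\Delta\le\frac14\Delta+C\theta(T)\cE$. As
$d_*\ge\varrho/64$ when $\rho=\varrho/32$, this and~\eqref{Z} finish the
proof.
\end{proof}

The iterates do not involve $\omega$ or~$T$. Every permitted choice of
these therefore gives the same solution, and we may choose the weight to
suit each estimate. For real~$a$ the solution is real and $J>0$, so
$Y=\int_0^\zeta J$ defines a fluid flow with thickness $\eta=Y|_{\zeta=1}$.

\section{Follow the flow to give initial conditions}
\label{Sic}

We use two kinds of weight: $\alpha e^{-\gamma t}$ with $\alpha\le b$, and
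$b[e^{-\gamma t}+1/(1+T)]$. They have $\theta(T)\le C\alpha$ and
$\theta(T)\le Cb$ respectively, uniformly in~$T$. Choose $b$ small enough
that $\theta(T)\le\theta_0$ and that the quantities bounded by~$Cb$ below
are at most~$\delta$. Then take $\eps_0\le b$.

\subsection{The boundary layer equations predict the rest state}

Let $W=0$ and $0\le\eps\le\eps_0$. The case $a=0$ is trivial. Otherwise
Lemma~\ref{Lck} with $\omega=|a|e^{-\gamma t}$ gives a solution for all
time, with $[z]_\cA\le C|a|e^{-\gamma t}$. Its thickness is therefore
within $C|a|e^{-\gamma t}$ of
\[
  \Pi^\eps(a)=\eta_0-\nabla\cdot\int_0^\infty\!\!\int_0^1z'\,d\zeta\,dt\,.
\]
With the weight $be^{-\gamma t}$, the iterates are holomorphic in $|a|<b$
and converge uniformly. So $g$, $z$ and~$\Pi^\eps$ are holomorphic there.

To prove~\eqref{E1}, let $Y$, $J$ and $z'=Ju$ be the solution for
$\eps=0$. For $\eps>0$ define
\[
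  \tilde g=\D Y\,,\qquad
  \tilde z=\Big(z',\,-\eps\nabla\cdot\int_0^\zeta z'\Big)\,.
\]
These satisfy~\eqref{kin} and the initial conditions exactly. Use the
weight $|a|e^{-\gamma t}$. By Cauchy's estimate and~\eqref{volt},
$\tilde\sy$ has norm at most $C|a|\le\delta$ at radius~$\varrho/8$.

Write $B\tilde z=(u,\eps v)$ and $B\varphi=(\phi,\eps\chi)$, where
\[
  v=u\cdot\nabla Y-\nabla\cdot\int_0^\zeta z'\,,\qquad
  \phi=\frac{\varphi'}J\,,\qquad
  \chi=\phi\cdot\nabla Y-\nabla\cdot\int_0^\zeta\varphi'\,.
\]
Let $\partial_y=J^{-1}\partial_\zeta$ and
$\bar\nabla=\nabla-(\nabla Y)\partial_y$, and let $\bar e$ be the symmetric
part of~$\bar\nabla$. The terms of~\eqref{mom} without a factor~$\eps$
cancel by~\eqref{hyd2}. The residual is
\begin{multline*}
  \eps^2\iint J\big[(v_t+u\cdot\nabla v)\chi+u_y\cdot\bar\nabla\chi
  +\bar\nabla v\cdot(\phi_y+\eps^2\bar\nabla\chi)\\
  +2\bar e(u):\bar e(\phi)+2v_y\chi_y\big]\,d\zeta\,dX\,.
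\end{multline*}
We put it in the form that Lemma~\ref{Lck}(2) requires.
\begin{itemize}
\item The derivative $v_t$ occurs as $cv_t$, with $c=J$ or $\nabla Y$.
Write $cv_t=(cv)_t-c_tv$, and express $c_t$ through
$Y_t=-\nabla\cdot\int_0^\zeta z'$. The terms $(cv)_t$ form~$G_r$.
\item Integrate by parts to move all lateral derivatives and all
$\zeta$-integrals off~$\varphi'$. It suffices to do this for laterally
smooth~$\varphi$, which are dense in~$\cV$.
\item Each coefficient of~$\varphi'_\zeta$ is then a product of factors
in~$\cA$ with at most one $\zeta$-derivative of such a factor. The other
coefficients contain at most two such derivatives, and we apply~$\flat$ to
them. These terms form~$F_r$, and \eqref{prod} bounds them.
\end{itemize}
Every term contains a factor of the velocity. So $[G_r]_\cG$ and
$[F_r]_\cF$ are at most $C\eps^2|a|e^{-\gamma t}$ at radius~$\varrho/8$. At
$t=0$ the geometry is smooth and $F_r$ contains at most one
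$\zeta$-derivative of~$u_0$, so $\|F_r(0)\|_{\sV^6}\le C\eps^2|a|$. Hence
$\cE\le C\eps^2$. As $\theta\le C|a|$, Lemma~\ref{Lck}(2) gives
$\|g-\tilde g\|_{\cA,1}\le C|a|\eps^2$ for all time. Integrating~$J$ across
the film and letting $t\to\infty$ proves Theorem~\ref{T1}(1).

\subsection{Surface tension barely acts during the transient}

Let $W>0$ and $T\le b/\eps$, and take
$\omega=b[e^{-\gamma t}+1/(1+T)]$. Then $\eps\le2\omega(T)$, so
Lemma~\ref{Lck}(1) gives the solution $(g,z)$ on $[0,T]$.

Let $(\tilde g,\tilde z)$ now be the solution with the same~$\eps$ but no
surface tension. Its residual is the capillary term, which we write
by~\eqref{cap2} as $F_r=-f_c^\flat$. Its thickness is bounded at
radius~$\varrho/4$, so $[f_c]_\cA\le C\eps^4$ at radius~$\varrho/8$. Thus
$\cE\le C\eps^4(1+T)$, where $C$ now depends on~$b$. Lemma~\ref{Lck}(2),
evaluated at $t=T$, gives
\[
  [g-\tilde g]_\cA(T)\le C\eps^4(1+T)\,,\qquad
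  [z-\tilde z]_\cA(T)\le C\eps^4(1+T)\,\omega(T)\le C\eps^4\,.
\]
Since $T$ is arbitrary, the first bound proves Theorem~\ref{T1}(2). The
second shows that, at radius~$\varrho/32$,
\begin{equation}
  [z]_\cA(t)\le C\big(|a|e^{-\gamma t}+\eps^4\big)
  \quad\text{for }0\le t\le b/\eps\,.
  \label{vel}
\end{equation}

\subsection{The parabolic weight determines the series}

We use Roberts' parabolic weight~\cite{Roberts}, now built on the moving
film. For the solution of~\eqref{hyd2} put
\[
  \varpi=\eta Y-\tfrac12Y^2\,,\qquad
  \mathcal M=\int_0^1J\varpi u\,d\zeta\,,\qquad
  \psi=\int_0^\zeta Ju\,,\qquad\psi_1=\psi|_{\zeta=1}\,.
\]
Multiply the momentum equation by~$J\varpi$ and integrate over~$\zeta$. The
weak form permits this because $J\varpi$ and its time derivative lie
in~$\sV^6$ and vanish at $\zeta=0$. As $\varpi_\zeta=J(\eta-Y)$, the
viscous term is $-\int(\eta-Y)u_\zeta\,d\zeta=-\psi_1$. Also
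$\varpi_t=-Y\nabla\cdot\psi_1-(\eta-Y)\nabla\cdot\psi$. Hence
$\mathcal M_t+\psi_1=-R$, where
\[
  R=\int_0^1\Big\{\varpi\,\nabla\cdot(Ju\otimes u)
  +Ju\big[Y\,\nabla\cdot\psi_1+(\eta-Y)\,\nabla\cdot\psi\big]\Big\}\,d\zeta\,.
\]
With $\eta_t=-\nabla\cdot\psi_1$ this says
$(\eta-\nabla\cdot\mathcal M)_t=\nabla\cdot R$. Integration over all time
gives the exact formula
\begin{equation}
  \Pi^0(a)=\eta_0+a\Pi_1+\nabla\cdot\int_0^\infty R\,dt\,.
  \label{exact}
\end{equation}
Since $R$ is quadratic in~$u$, the linear coefficient is~\eqref{P1}, and
$\Pi_n$ requires the flow only to order~$a^{n-1}$. Each order of the flow
follows from~\eqref{hyd2} by solving a heat equation in~$\zeta$.

For $\Pi_2$ we need only the linear flow. Let $\mu_n=(n-\frac12)\pi$ and
$c_n(X)=2\int_0^1u_0\sin\mu_n\zeta\,d\zeta$. To leading order in~$a$,
\[
  J=\eta_0\,,\quad Y=\zeta\eta_0\,,\quad
  u=a\sum_{n\ge1}c_nE_n\sin\mu_n\zeta\,,\qquad
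  E_n=\exp(-\mu_n^2t/\eta_0^2)\,.
\]
The coefficient of $a^2$ in~$R$ is therefore
\[
  \eta_0^2\sum_{m,n}\Big\{P_{mn}\nabla\cdot(\eta_0E_mE_n\,c_m\otimes c_n)
  +Q_{mn}E_mc_m\,\nabla\cdot(\eta_0E_nc_n)\Big\}\,,
\]
where
\begin{align*}
  P_{mn}&=\int_0^1(\zeta-\tfrac12\zeta^2)\sin\mu_m\zeta\,\sin\mu_n\zeta\,d\zeta\,,\\
  Q_{mn}&=\frac1{\mu_n}\int_0^1\big[1-(1-\zeta)\cos\mu_n\zeta\big]
  \sin\mu_m\zeta\,d\zeta\,.
\end{align*}
When $k$ is a nonzero multiple of~$\pi$, we have
$\int_0^1(1-\zeta)\sin k\zeta\,d\zeta=1/k$ and
$\int_0^1(\zeta-\frac12\zeta^2)\cos k\zeta\,d\zeta=-1/k^2$. Taking
$k=\mu_m\pm\mu_n$ gives, for $m\ne n$,
\[
  P_{mn}=\frac{-2\mu_m\mu_n}{(\mu_m^2-\mu_n^2)^2}\,,\quad
  Q_{mn}=\frac{\mu_n}{\mu_m(\mu_n^2-\mu_m^2)}\,,\quad
  P_{nn}=\frac16+\frac1{8\mu_n^2}\,,\quad Q_{nn}=\frac3{4\mu_n^2}\,.
\]
With $\Lambda_{mn}=\mu_m^2+\mu_n^2$, the time integrals are
\[
  \int_0^\infty E_mE_n\,dt=\frac{\eta_0^2}{\Lambda_{mn}}\,,\qquad
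  \int_0^\infty E_m\nabla E_n\,dt
  =\frac{2\mu_n^2\,\eta_0\nabla\eta_0}{\Lambda_{mn}^2}\,.
\]
Thus
\begin{multline}
  \Pi_2=\nabla\cdot\sum_{m,n\ge1}\frac{\eta_0^2}{\Lambda_{mn}}\Big\{
  P_{mn}\,\nabla\cdot(\eta_0^3\,c_m\otimes c_n)\\
  +Q_{mn}\,\eta_0^2\,c_m\Big[\nabla\cdot(\eta_0c_n)
  +\frac{2\mu_n^2}{\Lambda_{mn}}\,c_n\cdot\nabla\eta_0\Big]\Big\}\,.
  \label{P2}
\end{multline}
Two integrations by parts show that $c_n$ and its lateral derivatives are
$O(n^{-2})$. As $P_{mn}$ and~$Q_{mn}$ are bounded, all the sums converge
absolutely. This proves Theorem~\ref{T1}(3).

For $\eta_0=1$ and $u_0=f\sin\mu_1\zeta$, these formulae reduce to
\[
  \Pi_1=-\frac8{\pi^3}\nabla\cdot f\,,\qquad
  \Pi_2=\frac{\pi^2+3}{3\pi^4}\,\nabla\cdot\nabla\cdot(f\otimes f)
  +\frac6{\pi^4}\,\nabla\cdot(f\,\nabla\cdot f)\,.
\]
They give~\eqref{ex1}. They also give~\eqref{ex2}, because
$\nabla\cdot\nabla\cdot(f\otimes f)=-2\det\nabla f$ for a solenoidal plane
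field.

\subsection{The lubrication model forecasts for all time}

Let $d=1$ and $W>0$. Yu measures the velocity in the coordinates
$y=\hat Y=\zeta\eta$. Put $\hat g=\D\hat Y$, and define $\hat z\in\cV$ by
$\U=B(\hat g)\hat z$ in those coordinates. In our notation the result we
need reads as follows.

\paragraph{Yu's theorem} \cite[Theorem~1.2, Remark~1.3 and (1.8)]{Yu}.
\emph{Consider positive initial thicknesses that have a given mean, are
bounded in $H^9(\TT)$, and satisfy~\eqref{adm} with a fixed margin. The
solutions of~\eqref{lub} from these thicknesses exist for all time and have
a common positive lower bound. There are $c,C>0$ such that, for
small~$\eps$ and any initial velocity with
$\|\hat z\|_{\sH^6}+\|\hat z\|_{\sV^0}\le c\eps^2$, problem~\eqref{NS} has a
global solution. Its thickness stays within~$C\eps^2$ in $H^3(\TT)$ of the
solution of~\eqref{lub} with the same initial thickness.}

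\paragraph{Transfer the velocity bound.}
Estimate~\eqref{vel} controls lateral derivatives along material surfaces,
which differ from those at fixed~$y/\eta$. We recover the latter by
smoothing. We claim that there are times $t_m=O(\log1/\eps)$ such that
\begin{equation}
  [\hat z]_\cA(t)\le C\eps^4\text{ at level }m\,,\qquad
  t_m\le t\le b/\eps\,,\quad m=0,\dots,6\,.
  \label{claim}
\end{equation}

The field $\hat g$ is within $Cb\le\delta$ of~$g_0$ in~$\cA$, and its
lateral derivatives are bounded in~$\cA$. So Lemma~\ref{Llin} applies to
it. In the new coordinates, \eqref{weak} says that $\hat z$
solves~\eqref{lin} for~$\hat g$, with $G=F=0$ and
\[
  f=f_c+(\eta B^T)_t\U+\zeta\eta_tB^T\U_\zeta
  -\eps^{-1}\eta B^T(\U\cdot\grad)\U\,.
\]
Let $t\ge t_*=4\gamma^{-1}\log(1/\eps)$. By~\eqref{vel}, $\eta_t$ and each
of its lateral derivatives are $O(\eps^4)$, and
\begin{equation}
  \sup|\U|+\sup_X\|\grad\U\|_{L^2(dy)}\le C\eps^4\,.
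  \label{sup}
\end{equation}
This last bound does not depend on the coordinates. Hence
$\|f\|_{\sH^0}\le C\eps^4$.

Let $\beta(t)$ rise smoothly from $0$ to~$1$ on $[t_*,t_*+1]$. Then
$\beta\hat z$ solves~\eqref{lin} with zero initial value and force
$\beta f+\beta'M\hat z$. Solutions in $L^2(\cV)$ are unique by the energy
estimate, because $M(\hat g)$ is symmetric, positive and Lipschitz in time.
So Lemma~\ref{Llin} gives~\eqref{claim} for $m=0$, with $t_0=t_*+2$.

Suppose \eqref{claim} holds for some $m\le5$, and move the rise of~$\beta$
to $[t_m,t_m+1]$. Then $\beta\partial_\ell\hat z$ solves~\eqref{lin} with
zero initial value, with $K=0$, and with the data
\[
  G=\beta(\partial_\ell M)\hat z^\ell\,,\qquad
  F=-\beta(\partial_\ell\Sigma)\hat z^\ell\,,\qquad
  \text{force }\ \beta\,\partial_\ell f+\beta'\partial_\ell(M\hat z)\,.
\]
At level~$m$, both $G$ and~$F$ are $O(\eps^4)$, uniformly in~$\ell$. The
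term with~$\beta'$ acts for unit time. It is $O(\eps^3)$ in~$\sH^m$, since
the $\sV^m$~norm controls $\eps\partial_X$. Further,
\[
  \|\partial_\ell f\|_{\sH^m}\le C\eps^4
  +C\eps^3\|\partial_\ell\hat z\|_{\sV^m}\,.
\]
For $m=0$ this follows from~\eqref{sup}, and for $m\ge1$ it follows because
$H^m(\TT)$ is an algebra. Apply Lemma~\ref{Llin} from time~$t_m$ with
$\omega=\eps^3e^{-\gamma(t-t_m)}+\eps^4$:
\[
  \|\beta\partial_\ell\hat z\|_{\cA,\omega}
  \le C+C\eps^3\|\beta\partial_\ell\hat z\|_{\cA,\omega}\,.
\]
The norm is finite for each~$\ell$, so we absorb the last term and let
$\ell\to0$. This proves~\eqref{claim} at level $m+1$, with
$t_{m+1}=t_m+2+\gamma^{-1}\log(1/\eps)$.

\paragraph{Restart the flow.}
For small $\eps$ we have $t_6<b/\eps$ and
$\|\hat z(t_6)\|_{\sV^6}\le C\eps^4$, well below Yu's threshold. Both
$\eta(t_6)$ and~$\Pi^0(a)$ have the same mean as~$\eta_0$ and lie
within~$Cb$ of it in~$H^9$. For small~$b$ they satisfy~\eqref{adm} with a
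fixed margin. Yu's theorem therefore continues the flow for all $t\ge t_6$.
The velocity is continuous in~$L^2$ at~$t_6$, so the two pieces form one
solution. For $t\ge t_6$ its thickness is within~$C\eps^2$ of the
solution~$h_1$ of~\eqref{lub} with $h_1(t_6)=\eta(t_6)$.

It remains to compare $h_1$ with~$h$. In the slow time $s=W\eps^4t$, the
difference $r=h_1-h_2$ of two solutions with the same mean satisfies
\[
  \frac d{ds}\|r_X\|_{L^2}^2
  =-\frac23\int\big[h_1^3r_{XXX}+(h_1^3-h_2^3)h_{2XXX}\big]r_{XXX}\,dX\,.
\]
Taking $h_2$ constant, and using the positive lower bound, shows that each
solution is bounded and has $\int\|h_{XXX}\|_{L^2}^2\,ds\le C$. In general
the right side is at most $C\|h_{2XXX}\|_{L^2}^2\|r_X\|_{L^2}^2$, by
Young's inequality and $\sup|r|\le C\|r_X\|_{L^2}$. By Gronwall's
inequality, the $H^1$~distance between two such solutions never grows by
more than a fixed factor.

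Apply this first to~$h$ and its time translates. It gives
$\|h_t\|_{H^1}\le C\|h_t(0)\|_{H^1}\le C\eps^4$. With \eqref{E1}
and~\eqref{E2}, this proves Theorem~\ref{T2} for $t\le t_6$, and shows that
$\|h_1(t_6)-h(t_6)\|_{H^1}\le C\eps^2$. Applying it next to $h_1$ and~$h$
proves the theorem for $t\ge t_6$.

\section{Conclusion}

A fast thin film first comes to rest under inertia and viscosity, and the
lubrication model should start from that rest state. The state is a
convergent series in the amplitude~$a$, beginning with Roberts'
term~\eqref{P1} and the quadratic term~\eqref{P2}. Where it does not vanish,
the quadratic term exceeds the linear corrections of size~$a\eps^2$ once
$|a|\gg\eps^2$. It exceeds the $O(\eps^2)$ error of the forecast once the
Reynolds number~$|a|/\eps$ is large, and in a flat stirred film it is the
leading effect.

The results need laterally analytic data and an amplitude below a
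threshold~$b$. That threshold is independent of~$\eps$, but we have not
estimated it. In three dimensions we follow the flow through the transient
and up to times of order~$1/\eps$. Reaching the lubrication time scale
there requires a three dimensional counterpart of Yu's theorem.

\end{document}
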